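\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Approximation by closed finite gap curves]{The Rate of Approximation by Closed Finite Gap Curves in Space Forms}
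\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a closed curve in a space form of dimension two or three can be approximated by closed finite gap curves of spectral genus at most $g$. In every norm $W^{r,p}$ with integer $r\geq2$ and $1\leq p\leq\infty$ the error tends to zero. It is $O(g^{-a})$ if and only if the curvature potential can be approximated in $W^{r-2,p}$ at that rate by trigonometric polynomials with $g$ terms. For $p=2$ the two errors for the potential then agree up to $o(g^{-a})$.
\end{abstract}

\maketitle

\section{Introduction}

Hasimoto's transformation \cite{Has} attaches to a closed curve $\gamma$ in a 3-dimensional space form a periodic potential $q$ of the self-focusing nonlinear Schr\"odinger (NLS) hierarchy. The curve is called finite gap if $q$ solves one of the stationary equations of this hierarchy. Such a curve is described by a compact spectral curve, whose genus $g$ measures its complexity.

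Grinevich \cite{Gri} showed that a smooth periodic potential can be approximated by finite gap potentials, together with any finite number of derivatives, and indicated how this carries over to closed curves in $\R^3$. Klein and Kilian proved that closed finite gap curves are $W^{2,2}$-dense among the closed curves of given length and total torsion in $\R^3$ and $\mathbb S^3$ \cite{KK1}. They treated $\mathbb H^3$ and the 2-dimensional space forms in \cite{KK2}. The final remark of \cite{KK1} leaves the higher Sobolev norms open, and none of these theorems relates the accuracy of the approximation to the genus.

More is known about potentials without closing conditions. In the self-adjoint case, Marchenko and Ostrovskii \cite{MO} (for Hill operators) and Misyura (for Dirac operators, see the account in \cite{DM2}) estimated the error made by closing all gaps beyond a given index. In the focusing case density is due to Tkachenko \cite{Tka}. For density in weighted $L^2$-Sobolev spaces, and for the relation between smoothness and the decay of the gaps, see Gr\'ebert and Kappeler \cite{GK} and Djakov and Mityagin \cite{DM1,DM2}.

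We ask for the best approximation that a given genus allows. Let $r\geq 2$ be an integer and $1\leq p\leq\infty$, where $W^{r,\infty}$ is read as $C^r$. For a closed $W^{r,p}$-curve $\gamma$, let $d_g$ be its $W^{r,p}$-distance from the closed finite gap curves of genus at most $g$. Let $\sigma_n(q)$ be the $W^{r-2,p}$-distance of its potential from the trigonometric polynomials with at most $n$ terms, the frequencies being arbitrary. In all six space forms we prove that $d_g\to0$ (Theorem~\ref{T:formula}), and that for every $a>0$
\[
 d_g=O(g^{-a})\quad\Longleftrightarrow\quad \sigma_n(q)=O(n^{-a})
\]
(Theorem~\ref{T:rate}). The rate is attained by curves with the length and total torsion of $\gamma$. For $p>1$ the condition on the right says that $\gamma$ itself can be approximated in $W^{r,p}$ at this rate by trigonometric polynomials with $n$ terms. For $p=2$ we also obtain the exact constant.

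The optimal rates for smoothness classes follow (Corollaries~\ref{C:sobolev} and~\ref{C:analytic}). For instance, a closed $W^{k,2}$-curve with $k\geq3$ is approximated with error $O(g^{2-k})$ in $W^{2,2}$, and even in $C^2$. The exponent cannot be improved in either norm.

The plan is as follows. As in \cite{KK1}, we use perturbed Fourier coefficients whose vanishing closes the gaps. We obtain them from the Lyapunov--Schmidt reduction of Kappeler and Mityagin \cite{KM}, in the manner of P\"oschel \cite{Poe} and of \cite{DM1}. To reach all $p$ we carry out the reduction in a convolution algebra (Sections~\ref{S:multi} and~\ref{S:map}); such algebras were used for Dirac operators in \cite{AHM}. The result is a map $\Phi$ close to the identity such that the genus of $f$ is, up to a bounded error, the number of terms of $\Phi(f)$. The main new step is in Section~\ref{S:sparse}: the nonlinear part $\Phi(q)-q$ has a strictly better rate of $n$-term approximation than $q$. In Section~\ref{S:closing} we solve the closing conditions with control of the error, and Section~\ref{S:rate} contains the theorems.

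\section{Frames and potentials of closed curves}\label{S:frames}

Let $\bbT=\R/2\pi\Z$ carry the measure of total mass one, and put $\widehat f(k)=\int_\bbT fe^{-\mi kt}$. We fix an integer $m=r-2\geq0$ and $1\leq p\leq\infty$. The norm $\|f\|_{m,p}$ is the $\ell^p$-norm of $(\|f^{(j)}\|_{L^p})_{0\le j\leq m}$, and $W^{m,\infty}$ always means $C^m$. We write
\[
 X=W^{m,p}(\bbT,\C),\qquad \|f\|=\|f\|_{m,p},\qquad \sigma_n(f)=\inf\{\|f-P\| : \#P\leq n\},
\]
where $\#P$ is the number of non-zero Fourier coefficients of $P$. Let $\cT_N$ be the space of trigonometric polynomials of degree at most $N$. Let $\mathsf F_N$ be the Fej\'er operator, with multiplier $(1-|k|/N)_+$.

Let $d\in\{2,3\}$ and $K\in\{1,0,-1\}$, and equip $\R^{d+1}$ with the form $\langle x,y\rangle=Kx_0y_0+x_1y_1+\dots+x_dy_d$. The space form $\bbE$ is, respectively, the unit sphere, the hyperplane $x_0=1$, or the upper sheet of $\langle x,x\rangle=-1$. Its group $G$ of orientation preserving isometries consists of the matrices whose columns are a point of $\bbE$ and a positive orthonormal basis of the tangent space there.

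A \emph{closed curve} is a map $\gamma\in W^{2,1}(\bbT,\bbE)$ of constant speed $v>0$. For $d=3$, a \emph{frame} of $\gamma$ is a map $\cF=(\gamma,T,N_1,N_2)\in W^{1,1}(\bbT,G)$ such that, with $Z=N_1+\mi N_2$,
\begin{equation}\label{eq:frame}
 \gamma'=vT,\qquad T'=-Kv\gamma+q_1N_1+q_2N_2,\qquad Z'=-qT-\mi\theta Z
\end{equation}
for a constant $\theta\in\R$. We call $q=q_1+\mi q_2$ a \emph{potential} of $\gamma$. Hasimoto's complex curvature is $qe^{\mi\theta t}/v$, and $2\pi\theta$ modulo $2\pi$ is the total torsion. Another frame replaces $(q,\theta)$ by $(e^{\mi(c-jt)}q,\theta+j)$ with $c\in\R$, $j\in\Z$. For $d=2$ we drop $N_2$, put $\theta=0$, and $q$ is real. We abbreviate \eqref{eq:frame} as $\cF'=\cF A$.

\begin{Lemma}\label{L:frames}
A closed curve $\gamma\in W^{m+2,p}$ has a frame in $W^{m+1,p}$, with potential $q\in X$. There are $C,\delta>0$ with the following properties.
\begin{enumerate}
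\item[(i)] If a closed curve $\tilde\gamma$ has the same $v$, $\theta$ and $\cF(0)$, and its potential $f$ satisfies $\|f-q\|\leq\delta$, then $\|\tilde\gamma-\gamma\|_{m+2,p}\leq C\|f-q\|$.
\item[(ii)] Every closed curve $\tilde\gamma$ with $\|\tilde\gamma-\gamma\|_{m+2,p}\leq\delta$ has a potential $f$ with $\|f-q\|\leq C\|\tilde\gamma-\gamma\|_{m+2,p}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The normal bundle is oriented, so it has a continuous periodic orthonormal basis. Approximate this basis uniformly by smooth $\R^{d+1}$-valued maps, project them to the normal spaces, and orthonormalise. This gives $N_1,N_2\in W^{m+1,p}$. Put $\tau=\langle N_1',N_2\rangle$ and replace $Z$ by $e^{\mi\phi}Z$, where $\phi'=\tau-\widehat\tau(0)$ and $\phi(0)=0$. The result is a frame with $\theta=\widehat\tau(0)$.

For (ii), apply the same projection, orthonormalisation and rotation along $\tilde\gamma$ to the normal fields of the frame of $\gamma$. Each step is locally Lipschitz, because $W^{m+1,p}$ is a Banach algebra on which smooth functions act in a locally Lipschitz way.

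For (i), Gronwall's inequality bounds the difference of the frames in $C^0$ by $C\|f-q\|$. The equation $\cF'=\cF A$ improves this successively to $C^1,\dots,C^m$ and then to $W^{m+1,p}$. Now use $\gamma'=vT$.
\end{proof}

For $q\in L^1(\bbT)$ the extended frame $F$ and the monodromy $M=M_q$ are defined by
\[
 F'=F\alpha,\quad F(0,\lambda)=\one,\quad M(\lambda)=F(2\pi,\lambda),\qquad
 \alpha=\frac12\begin{pmatrix}\mi\lambda&q\\-\bar q&-\mi\lambda\end{pmatrix}.
\]
The matrix $M$ is entire in $\lambda$ and lies in $\mathrm{SU}_2$ for real $\lambda$. Put $J=\operatorname{diag}(\mi,-\mi)$. We have
\begin{equation}\label{eq:asymp}
 |M_f(\lambda)-M_q(\lambda)|\leq Ce^{\pi|\IM\lambda|}\|f-q\|_{L^1},\qquad
 M_q(\lambda)=e^{\pi\lambda J}+o\big(e^{\pi|\IM\lambda|}\big)\quad(|\lambda|\to\infty).
\end{equation}
The first estimate holds on bounded subsets of $L^1$, by Gronwall's inequality. The second is \cite[Theorem~3.1(i)]{KK1} for $q\in L^2$, and extends to $L^1$ by the first.

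\begin{Definition}
A \emph{polynomial Killing field} of degree $n$ is a $2\pi$-periodic, trace-free solution $\zeta=\lambda^nJ+\sum_{0\le j<n}\lambda^j\zeta_j(t)$ of $\zeta'=[\zeta,\alpha]$. If one exists, then $q$ is \emph{finite gap}. Its \emph{genus} $g(q)$ is the least such degree minus one.
\end{Definition}

For minimal $\zeta$, this is the arithmetic genus of the spectral curve $y^2=-\det\zeta$. A change of frame conjugates $\zeta$ and translates $\lambda$, so the genus of a closed curve is well defined. The coefficient of $\lambda^n$ in $\zeta'=[\zeta,\alpha]$ shows that $\zeta_{n-1}$ and $2\alpha$ have the same off-diagonal part (for $n=0$, that $q=0$). Hence the $\zeta_j$ solve an autonomous polynomial system, and finite gap potentials are smooth.

We call a closed curve a \emph{helix} if $q=q_0e^{\mi jt}$ with constants $q_0\in\C$, $j\in\Z$. Helices have genus at most $0$, since $2\alpha+jJ$ is a polynomial Killing field.

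The next lemma reads off the genus from the monodromy. It also shows that our notion of finite gap agrees with that of \cite[Section~4]{KK1}.

\begin{Lemma}\label{L:genus}
Let $q\in L^1(\bbT)$ and $D=(M_{11}-M_{22})/2\mi$.
\begin{enumerate}
\item[(i)] Suppose that for all but $n$ integers $k$ there is a real $\lambda_k$ with $|\lambda_k+k|\leq\frac14$ and $M(\lambda_k)=\pm\one$. Then $q$ is finite gap and $g(q)\leq n-1$.
\item[(ii)] If $q$ is finite gap, then $M=\pm\one$ at all but at most $g(q)+1$ zeros of $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $M^\circ(t,\lambda)$ be the trace-free part of $F(t,\lambda)^{-1}M(\lambda)F(t,\lambda)$, which is the monodromy of $q(t+\cdot)$. It is a periodic solution of $\zeta'=[\zeta,\alpha]$.

(i) On the circles $|\lambda|=L+\frac12$, with $L\in\mathbb N$ tending to infinity, \eqref{eq:asymp} gives $D=(1+o(1))\sin\pi\lambda$ and $M^\circ=(J+o(1))\sin\pi\lambda$. By Rouch\'e's theorem $D$ has $2L+1$ zeros inside each large circle. So $D=P\phi$, where $P$ is a monic polynomial of degree $n$ and the entire function $\phi$ has simple zeros at the $\lambda_k$ and no others. Then $M^\circ/\phi$ is entire in $\lambda$ and equals $P\cdot(J+o(1))$ on the circles. It is therefore a polynomial Killing field of degree~$n$.

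(ii) Let $\zeta$ have minimal degree. Since $\zeta(t)=F(t)^{-1}\zeta(0)F(t)$, the matrix $\zeta(0,\lambda)$ commutes with $M(\lambda)$. It vanishes for no $\lambda$, as otherwise we could divide $\zeta$ by a linear factor. Hence $M^\circ(0,\cdot)=\phi\,\zeta(0,\cdot)$ with $\phi$ entire, and $\mi D=\phi\,\zeta_{11}(0,\cdot)$. The last factor is a polynomial of degree $g(q)+1$, and $M=\pm\one$ at the zeros of $\phi$.
\end{proof}

\section{Asymptotic analysis of the multilinear terms}\label{S:multi}

The perturbed Fourier coefficients will be power series in the potential. In this section we estimate their terms. For $n\geq0$ put
\[
 B_n(t)=\sum_{h\neq0}h^{-n-1}e^{\mi ht}.
\]
We have $B_0(t)=\mi(\pi-t)$ on $(0,2\pi)$ and $B_{n+1}'=\mi B_n$. The $B_n$ are bounded by $4$ and have uniformly bounded variation. Let $\mathcal B$ be the set of all functions $t\mapsto B_n(s-t)$ and $t\mapsto B_n(s-t)B_{n'}(s'-t)$, and define the seminorm
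\[
 \omega_N(f)=\max_{j\leq m}\,\sup_{b\in\mathcal B}\,\dist_{L^1}\big(bf^{(j)},\cT_N\big)\leq16\|f\|.
\]
If $f$ is a trigonometric polynomial, the functions $bf^{(j)}$ have uniformly bounded variation. Their Fourier coefficients are then uniformly $O(1/|k|)$, and $\omega_N(f)=O(N^{-1/2})$. By density, $\omega_N(f)\to0$ for every $f\in X$.

Let $\cA_N=L^1/\cT_N$. This is a Banach algebra under convolution, and we identify its elements with the sequences $(\widehat f(k))_{|k|>N}$. It acts by convolution on functions whose Fourier coefficients vanish for $|k|\leq N$. The operator $Q_N=1-2\mathsf F_{2N}+\mathsf F_N$ has norm at most $4$ on every $L^s$. Its multiplier lies in $[0,1]$, and equals $0$ for $|k|\leq N$ and $1$ for $|k|\geq2N$. Finally, for $0<s\leq\infty$ let $\|f\|_{[s]}$ be the $\ell^s$-(quasi)norm of $\langle k\rangle^m\widehat f(k)$, where $\langle k\rangle=1+|k|$.

For $\ell\geq2$ and $\nu\in\mathbb N_0^{\ell-1}$ define $\Lambda_\nu=\Lambda_\nu(f_1,\dots,f_\ell)$ by
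\begin{equation}\label{eq:Lambda}
 \widehat{\Lambda_\nu}(k)=\int_{\bbT^\ell}\ \prod_{j=1}^{\ell}\big(f_j(t_j)e^{-\mi kt_j}\big)^{*}\ \prod_{j=1}^{\ell-1}B_{\nu_j}\big((-1)^j(t_j-t_{j+1})\big).
\end{equation}
The star means that the factors with even $j$ are conjugated. We write $\Lambda_\nu[f]$ when all arguments equal $f$, and $|\nu|=\sum\nu_j$. If $\ell$ is odd and the $f_j$ are trigonometric polynomials, then
\begin{equation}\label{eq:fourier}
 \widehat{\Lambda_\nu}(k)=\sum_{h_1,\dots,h_{\ell-1}\neq0}\ \prod_{j=1}^\ell\widehat{f_j}(k_j)^*\prod_{j=1}^{\ell-1}h_j^{-\nu_j-1},\qquad k_j=k+h_{j-1}+h_j,
\end{equation}
where $h_0=h_\ell=0$. Here $k=k_1-k_2+\dots+k_\ell$. Thus the map $(k,h)\mapsto(k_1,\dots,k_\ell)$ is injective, and $\#\Lambda_\nu\leq\prod\#f_j$.

\begin{Lemma}\label{L:multi}
There is $C_0$, depending only on $m$, such that the following holds for $f_j\in X$, with $E=\prod_{j\ \mathrm{even}}\|f_j\|$.
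\begin{enumerate}
\item[(i)] If $\ell$ is even, then $\|\Lambda_\nu\|_{\cA_N}\leq E\prod_{j\ \mathrm{odd}}\omega_N(f_j)$.
\item[(ii)] If $\ell$ is odd, then $\Lambda_\nu\in X$ and $\|\Lambda_\nu\|\leq C_0^\ell\prod\|f_j\|$. Moreover, for odd $i$ and $s\in\{2,p\}$,
\begin{align*}
 \|Q_N\Lambda_\nu\|_{m,s}&\leq C_0^\ell E\,\|f_i\|_{m,s}\prod_{j\ \mathrm{odd},\ j\neq i}\omega_N(f_j),\\
 \|Q_N\Lambda_\nu\|_{[1]}&\leq C_0^\ell E\,\|f_1\|_{m,2}\|f_3\|_{m,2}\prod_{j\ \mathrm{odd},\ j>3}\omega_N(f_j).
\end{align*}
\end{enumerate}
\end{Lemma}

\begin{proof}
Freeze the even variables in \eqref{eq:Lambda}. For odd $j$, let $b_j\in\mathcal B$ be the product of the one or two kernels that contain $t_j$. Then
\[
 \Lambda_\nu(t)=\int\big((b_1f_1)*(b_3f_3)*\cdots\big)(t+t_2+t_4+\cdots)\prod_{j\ \mathrm{even}}\overline{f_j(t_j)},
\]
where the integral is over the even variables. Subtracting an element of $\cT_N$ from a factor $b_jf_j$ does not change the Fourier coefficients with $|k|>N$. This gives (i). For $m=0$ it also gives (ii), by $\|f*h\|_{L^s}\leq\|f\|_{L^s}\|h\|_{L^1}$ and $\sum|\widehat f\,\widehat h|\leq\|f\|_{L^2}\|h\|_{L^2}$.

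For general $m$ it suffices by density to prove (ii) for trigonometric polynomials. Since $k=k_1-k_2+\dots+k_\ell$ in \eqref{eq:fourier}, we have $\Lambda_\nu'=\sum_j\Lambda_\nu(f_1,\dots,f_j',\dots,f_\ell)$. So a derivative of order at most $m$ is a sum of at most $\ell^m\leq2^{m\ell}$ terms, to each of which the preceding argument applies.
\end{proof}

\section{The perturbed Fourier map}\label{S:map}

Fix $q\in X$, and let $U$ be the closed ball of radius $\rho\le1$ about $q$ in $X$. We always choose $\rho$ small first, and then $N$ large. In particular $\omega_N(q)\leq\rho$, so that $\omega_N(f)\leq17\rho$ on $U$. In this section the constants in $O(\cdot)$ depend only on $m$ and $\|q\|$.

For $f\in U$ we solve the equation
\begin{equation}\label{eq:xi}
 \xi=\Gamma(f,\xi):=\sum_{\ell=2,4,\dots}\big(-\tfrac14\big)^{\ell/2}\sum_{\nu}(-\xi)^{|\nu|}\Lambda_\nu[f]
\end{equation}
in $\cA_N$. With its solution $\xi(f)=(\xi_k)_{|k|>N}$ we define
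\begin{equation}\label{eq:R}
 \Phi(f)=f+R(f),\qquad R(f)=\sum_{\ell=3,5,\dots}\big(-\tfrac14\big)^{(\ell-1)/2}\sum_\nu(-\xi(f))^{|\nu|}Q_N\Lambda_\nu[f].
\end{equation}
The numbers $z_k(f)=\widehat{\Phi(f)}(k)$ with $|k|\geq2N$ are the \emph{perturbed Fourier coefficients} of $f$.

We also need these equations for a single $k$. For real $|x|\leq\frac18$ put
\[
 G_x(t)=\sum_{n\geq0}(-x)^nB_n(t)=\sum_{h\neq0}\frac{e^{\mi ht}}{h+x},\qquad w=\tfrac12fe^{-\mi kt},\qquad \cK y=G_x*(w\bar y),
\]
and
\[
 S_\ell(k,x)=\int_\bbT w\,\overline{\cK^{\ell-1}1}=\int_{\bbT^\ell}\prod_jw(t_j)^*\prod_jG_x\big((-1)^j(t_j-t_{j+1})\big).
\]
The last equality uses $\overline{G_x(t)}=G_x(-t)$. Expanding $G_x$ in powers of $x$, we see that \eqref{eq:xi} and \eqref{eq:R} read
\begin{equation}\label{eq:scalar}
 \xi_k=(-S_2+S_4-\cdots)(k,\xi_k),\qquad z_k=2(S_1-S_3+\cdots)(k,\xi_k).
\end{equation}

\begin{Proposition}\label{P:Phi}
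For small $\rho$ and large $N$ the following holds on $U$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:xi} has a solution with $\|\xi(f)\|_{\cA_N}=O(\rho)$. Each $\xi_k$ is real, and is the only solution in $[-\frac18,\frac18]$ of the first equation in \eqref{eq:scalar}.
\item[(ii)] The map $R\colon U\to X$ is Lipschitz with constant $O(\rho)$. It sends real functions to real functions.
\item[(iii)] If $f\in W^{m,2}$, then $\|R(f)\|_{m,2}\leq O(\rho)\|f\|_{m,2}$ and $\|R(f)\|_{[1]}\leq O(1)\|f\|_{m,2}^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For fixed $\ell$, the sums $\sum_\nu8^{-|\nu|}$ and $\sum_\nu|\nu|8^{1-|\nu|}$ are at most $2^\ell$. Lemma~\ref{L:multi}(i) gives $\|\Lambda_\nu[f]\|_{\cA_N}\leq O(\rho)^{\ell/2}$. So on the ball $\|\xi\|_{\cA_N}\leq\frac18$ the map $\Gamma$ has size $O(\rho)$ and Lipschitz constant $O(\rho)$ in $\xi$. Changing one argument of $\Lambda_\nu$ at a time loses at most one factor $\rho$, so its Lipschitz constant in $f$ is $O(1)$. The contraction principle yields $\xi(f)$, with Lipschitz constant $O(1)$.

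For even $\ell$, reversing the order of the variables shows that $S_\ell(k,x)$ is real. Hence $\Gamma$ preserves real sequences, and $\xi_k$ is real. The bounds above also make the scalar equation a contraction on $[-\frac18,\frac18]$. This proves (i).

For odd $\ell\geq3$, write $\Lambda_\nu[f]-\Lambda_\nu[\tilde f]$ as a sum of $\ell$ terms with one argument $f-\tilde f$. Apply Lemma~\ref{L:multi}(ii), taking for $i$ the position of this argument if that is odd, and $i=1$ otherwise. In both cases $(\ell-1)/2\geq1$ factors $O(\rho)$ remain. The same number of factors $O(\rho)$ occurs in the bound for $Q_N\Lambda_\nu[f]$. Summing, and using the Lipschitz bound for $\xi$, we get the first part of (ii). Part (iii) follows by summing the two displayed estimates of Lemma~\ref{L:multi}(ii).

If $f$ is real, then $\overline{G_x}=-G_{-x}$ gives $\overline{S_\ell(k,x)}=(-1)^{\ell-1}S_\ell(-k,-x)$. By uniqueness $\xi_{-k}=-\xi_k$. So the odd terms at $k$ and $-k$ are conjugate, and $R(f)$ is real.
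\end{proof}

By (i) and \eqref{eq:scalar}, the coefficients $z_k(q)$ do not depend on $\rho$ and $N$. Thus \emph{another choice of $\rho$ and $N$ changes $\Phi(q)$ only by a trigonometric polynomial}.

\begin{Lemma}\label{L:closedgap}
Let $f\in U$ and $|k|\geq2N$. Then $z_k(f)=0$ if and only if $M_f(\lambda)=(-1)^k\one$ for some real $\lambda$ with $|\lambda+k|\leq\frac14$.
\end{Lemma}

\begin{proof}
Put $\lambda=2x-k$ and $\psi=(\mi e^{\mi kt/2}c,\ e^{-\mi kt/2}\bar b)^t$. The equation $\psi'=-\alpha\psi$, whose solutions are $\psi=F^{-1}\psi(0)$, becomes
\[
 -\mi c'+xc=w\bar b,\qquad -\mi b'+xb=-w\bar c.
\]
The pair $(c,b)$ is periodic exactly when $\psi(2\pi)=(-1)^k\psi(0)$. For a periodic pair with means $0$ and $b_0$, the system is equivalent to
\[
 c=\cK b,\qquad b=b_0-\cK c,\qquad \int_\bbT w\bar b=0,\qquad xb_0=-\int_\bbT w\bar c.
\]
The complex linear operator $\cK^2$ has the kernel
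\[
 (t,s')\mapsto\overline{w(s')}\int_{s\in\bbT}G_x(t-s)G_x(s'-s)w(s).
\]
Since $|k|>N$, the integral is at most $\omega_N(f)$ in modulus. So $\cK^2$ has norm $O(\rho)$ on $C^0$, and the first two equations have the unique solution $b=b_0\sum_n(-\cK^2)^n1$, $c=\cK b$. For $b_0=1$ the last two equations then say, by \eqref{eq:scalar}, that $x=\xi_k$ and $z_k=0$.

If $z_k=0$, it follows that $M_f(2\xi_k-k)\in\mathrm{SU}_2$ has the eigenvalue $(-1)^k$, and so equals $(-1)^k\one$. Conversely, if $M_f(\lambda)=(-1)^k\one$, then all solutions $(c,b)$ are periodic, and some non-zero solution has $\widehat c(0)=0$. For it $b_0\neq0$. We scale $\psi$ so that $b_0=1$, and obtain $z_k=0$.
\end{proof}

\begin{Proposition}\label{P:count}
For small $\rho$ and large $N$, a potential $f\in U$ is finite gap if and only if $\Phi(f)$ is a trigonometric polynomial. In that case $|g(f)-\#\Phi(f)|\leq4N$.
\end{Proposition}

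\begin{proof}
If $\#\Phi(f)<\infty$, Lemmas~\ref{L:closedgap} and~\ref{L:genus}(i) give $g(f)\leq\#\Phi(f)+4N$.

Conversely, by \eqref{eq:asymp} we may assume that the entries of $M_f(\lambda)-e^{\pi\lambda J}$ have modulus less than $\frac12$ for all $f\in U$ and real $|\lambda|\geq N$. For $|k|\geq2N$, the real function $D=\IM M_{11}$ then changes sign on the interval $|\lambda+k|\leq\frac14$, and $M_f\neq-(-1)^k\one$ there. If $f$ is finite gap, Lemma~\ref{L:genus}(ii) shows that all but at most $g(f)+1$ of these disjoint intervals contain a point with $M_f=(-1)^k\one$. By Lemma~\ref{L:closedgap}, $\#\Phi(f)\leq g(f)+1+(4N-1)$.
\end{proof}

\section{Sparse approximation of the nonlinear part}\label{S:sparse}

We say that $f$ \emph{has rate $a$} if
\[
 |f|_a:=\sup_{n\geq0}\,(n+1)^a\sigma_n(f)<\infty.
\]
Three elementary facts will be used. First,
\begin{equation}\label{eq:subadd}
 \Big|\sum_if_i\Big|_a^{1/(1+a)}\leq\sum_i|f_i|_a^{1/(1+a)}.
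\end{equation}
To see this, approximate each $f_i\ne0$ with $\lceil(n+1)w_i\rceil-1$ terms, where the weights $w_i$ are proportional to $|f_i|_a^{1/(1+a)}$ and have sum one. Second, if $f$ has rate $a>0$, then differences of near-best approximations give a \emph{dyadic decomposition}
\[
 f=\sum_{i\geq0}f_i,\qquad \#f_i\leq2^{i+1},\qquad\|f_i\|\leq C2^{-ia}.
\]
Third, we have Stechkin's inequality: if $s<u$ and the $n$ largest entries of a sequence $x$ are deleted, the rest has $\ell^u$-norm at most $(n+1)^{1/u-1/s}\|x\|_{\ell^s}$.

\begin{Lemma}\label{L:holder}
Let $0<u\leq1$ and $\frac1s=\frac1u-\frac35$. For odd $\ell\geq3$ and trigonometric polynomials $f_j$ we have $\|\Lambda_\nu\|_{[u]}\leq C^\ell\prod_j\|f_j\|_{[s]}$, where $C$ depends only on $u$.
\end{Lemma}

\begin{proof}
Let $x_j(k)=\langle k\rangle^m|\widehat{f_j}(k)|$ and $\tau=9u/10$, so that $u=s(1-\tau)+s\tau/3$. In \eqref{eq:fourier} we have $\langle k\rangle\leq\prod\langle k_j\rangle$. Using $u\leq1$ and then H\"older's inequality, we get
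\begin{align*}
 \|\Lambda_\nu\|_{[u]}^u&\leq\sum_{k,h}\prod x_j(k_j)^u\prod|h_j|^{-u}\\
 &\leq\Big(\sum_{k,h}\prod x_j(k_j)^s\Big)^{1-\tau}\Big(\sum_{h}\prod|h_j|^{-10/9}\sum_k\prod x_j(k_j)^{s/3}\Big)^{\tau}.
\end{align*}
The first bracket is at most $\prod\|x_j\|_{\ell^s}^s$, because $(k,h)\mapsto(k_j)$ is injective. In the second bracket the sum over $k$ is at most $\prod\|x_j\|_{\ell^s}^{s/3}$: apply H\"older's inequality to three factors and bound the others by their suprema. The sum over $h$ is $(\sum_{n\neq0}|n|^{-10/9})^{\ell-1}$.
\end{proof}

\begin{Proposition}\label{P:gain}
If $q$ has rate $a>0$, then $R(q)$ has every rate $b<a+\min\{\frac a4,\frac1{10}\}$. If $p\geq2$, then for any $q\in X$ the function $R(q)$ has every rate $b<\frac1{10}$.
\end{Proposition}

\begin{proof}
Let $b>0$ be as stated. We first show that for all odd $\ell\geq3$ and all $\nu$
\begin{equation}\label{eq:termwise}
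 |\Lambda_\nu[q]|_b\leq C_1^\ell,
\end{equation}
with $C_1$ independent of $\ell$ and $\nu$. Note that $\rho$ and $N$ do not occur in this inequality.

Let $f_1,\dots,f_\ell$ be non-zero trigonometric polynomials, and put $P=\prod\#f_j$. If $p\leq2$, then
\[
 \|f_j\|_{[5/2]}\leq(\#f_j)^{2/5}\|f_j\|_{[\infty]}\leq C(\#f_j)^{2/5}\|f_j\|,\qquad \|\cdot\|\leq C\|\cdot\|_{[2]},
\]
and we use Lemma~\ref{L:holder} with $u=1$. If $p\geq2$, then
\[
 \|f_j\|_{[10/9]}\leq(\#f_j)^{2/5}\|f_j\|_{[2]}\leq C(\#f_j)^{2/5}\|f_j\|,\qquad \|\cdot\|\leq C\|\cdot\|_{[1]},
\]
and we use it with $u=\frac23$. In both cases Stechkin's inequality and Lemma~\ref{L:multi}(ii) give
\[
 \sigma_n(\Lambda_\nu)\leq C^\ell\min\big\{1,P^{2/5}(n+1)^{-1/2}\big\}\prod\|f_j\|.
\]
Moreover $\sigma_n(\Lambda_\nu)=0$ for $n\geq P$. Using $\min\{1,y\}\leq y^{2b}$ if $b\leq\frac12$, and $n+1\leq P$ otherwise, we obtain
\[
 |\Lambda_\nu|_b\leq C^\ell\prod_j(\#f_j)^{b'}\|f_j\|,\qquad b'=\max\big\{\tfrac45b,\ b-\tfrac1{10}\big\}.
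\]
In the first case of the proposition we have $b'<a$. Insert the dyadic decomposition of $q$ into each argument of $\Lambda_\nu$. The term with indices $i_1,\dots,i_\ell$ has $|\cdot|_b\leq C^\ell2^{-(a-b')(i_1+\dots+i_\ell)}$, so \eqref{eq:subadd} yields \eqref{eq:termwise}.

In the second case, apply Lemma~\ref{L:holder} with $u=\frac{10}{11}$, $s=2$ to the Fej\'er means of $q$. Fatou's lemma gives $\|\Lambda_\nu[q]\|_{[10/11]}\leq C^\ell$, and \eqref{eq:termwise} follows from Stechkin's inequality.

It remains to sum the series \eqref{eq:R}. Let $0<\vartheta<1$. Convolutions create no new frequencies, so $\sigma_n(Q_N\Lambda_\nu[q])\leq4C_1^\ell(n+1)^{-b}$. By Lemma~\ref{L:multi}(ii) the same quantity is at most $(C\rho^{1/3})^\ell$, since $(\ell-1)/2\geq\ell/3$. Take the geometric mean of these bounds with weights $\vartheta$ and $1-\vartheta$, and represent $\xi(q)$ by a function of $L^1$-norm $O(\rho)$. For any given $\eta>0$ we get, once $\rho$ is small,
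\[
 \big|\xi(q)^{|\nu|}Q_N\Lambda_\nu[q]\big|_{\vartheta b}\leq\eta^{\ell+|\nu|}.
\]
Since $\sum_{\ell,\nu}y^{\ell+|\nu|}<\infty$ for $0<y<\frac12$, inequality \eqref{eq:subadd} shows that $R(q)$ has rate $\vartheta b$ for small $\rho$. Changing $\rho$ and $N$ only adds a trigonometric polynomial, so this holds for every admissible choice. As $\vartheta<1$ is arbitrary and the range of $b$ is open, the proof is complete.
\end{proof}

\begin{Corollary}\label{C:samerate}
Let $a>0$. Then $q$ has rate $a$ if and only if $\Phi(q)$ has rate $a$.
\end{Corollary}

\begin{proof}
One implication is contained in Proposition~\ref{P:gain}. Suppose that $\Phi(q)$ has rate $a$. If $q$ has some rate $a_0>0$, then $q=\Phi(q)-R(q)$ has rate $\min\{a,\frac65a_0,a_0+\frac1{11}\}$, and finitely many such steps reach $a$. For $p\geq2$ the second part of Proposition~\ref{P:gain} provides $a_0$.

Let $p<2$. Choose $P_n$ with $\#P_n\leq n$ and $\|P_n-\Phi(q)\|=O(n^{-a})$. As $R$ is a contraction, for large $n$ there is $f_n\in U$ with $\Phi(f_n)=P_n$ and $\|f_n-q\|=O(n^{-a})$. By Proposition~\ref{P:count}, $f_n$ is finite gap, hence smooth. Proposition~\ref{P:Phi}(iii) gives
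\[
 \|f_n\|_{m,2}\leq2\|P_n\|_{m,2}\leq C\sqrt n\,\|P_n\|_{[\infty]}=O(\sqrt n),\qquad \|R(f_n)\|_{[1]}=O(n).
\]
By Stechkin's inequality $\sigma_{n^4}(R(f_n))=O(n^{-1})$. Since $q=(q-f_n)+P_n-R(f_n)$, we get $\sigma_{n^4+n}(q)=O(n^{-a}+n^{-1})$. So we may take $a_0=\frac14\min\{a,1\}$.
\end{proof}

For $p>1$ the rate can be read off from the curve directly. For vector- or matrix-valued functions, rates refer to all entries.

\begin{Lemma}\label{L:curve}
Let $p>1$ and $a>0$, and let $\gamma\in W^{m+2,p}$ be a closed curve with potential $q$. Then $q$ has rate $a$ if and only if $\gamma''$ has rate $a$.
\end{Lemma}

\begin{proof}
Let $\sigma_n^*$ be the $n$-term error in the norm $\|\cdot\|_{[1]}$, and call the corresponding rates $*$-rates. Put $s=\max\{2,p'\}<\infty$, where $p'$ is the dual exponent. The Hausdorff--Young inequality gives $\|\cdot\|_{[s]}\leq C\|\cdot\|$. Remove from $f\in W^{m+1,p}$ the frequencies $|k|\leq n$ and those of a near-best $n$-term approximation of $f'$. H\"older's inequality then gives
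\[
 \sigma^*_{3n+1}(f)\leq Cn^{-1/s}\sigma_n(f').
\]
So if $f'$ has rate $a_0\geq0$, then $f$ has $*$-rate $a_0+1/s$.

Next, if $f$ has $*$-rate $b>0$ and $h$ has rate $a\neq b$, then $fh$ has rate $c=\min\{a,b\}$. Indeed, decompose the factor with the larger rate dyadically. Since $\|fh\|\leq C\|f\|_{[1]}\|h\|$, the $i$-th product has $|\cdot|_c\leq C2^{-i|a-b|}$, and \eqref{eq:subadd} applies.

Let $Y\in W^{m+1,p}(\bbT)$ solve a linear first order system whose coefficients have rate $a$. Starting from $a_0=0$ and alternating the two observations, we find after finitely many steps that $Y'$ has rate $a$ and $Y$ has $*$-rate $a+1/s$.

If $q$ has rate $a$, we apply this to $\cF'=\cF A$ and use $\gamma''=vT'$. If $\gamma''$ has rate $a$, then $T$ has $*$-rate $a+1/s$. So the coefficients of
\begin{equation}\label{eq:Z}
 Z'=-\langle T',Z\rangle T-\mi\theta Z
\end{equation}
have rate $a$. Hence $Z$ has $*$-rate $a+1/s$, and $q=\langle T',Z\rangle$ has rate $a$.
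\end{proof}

\section{The closing conditions}\label{S:closing}

Let $\gamma\in W^{m+2,p}$ be a closed curve with data $(q,v,\theta)$. For $d=2$ we from now on let $X$ consist of real functions, and use real $P$ in the definition of $\sigma_n$. Taking real parts at most doubles $\#P$, so rates are not affected.

For $f\in X$ solve \eqref{eq:frame} with the data $(f,v,\theta)$ and $\cF(0)=\one$, and put $H(f)=\cF(2\pi)$. The map $H\colon X\to G$ is smooth. The equation $H(f)=\one$ says that $(f,v,\theta)$ are the data of a closed curve.

\begin{Lemma}\label{L:submersion}
If $\gamma$ is not a helix, then $dH_q$ maps the trigonometric polynomials in $X$ onto the Lie algebra $\mathfrak g$ of $G$.
\end{Lemma}

\begin{proof}
Let $d=3$. Write the elements of $\mathfrak g$ as pairs $(x,u)\in\R^3\times\R^3$ of a rotation and a translation part, with
\[
 [(x,u),(\tilde x,\tilde u)]=(x\times\tilde x+Ku\times\tilde u,\ x\times\tilde u+u\times\tilde x).
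\]
The pairing $x\cdot\tilde u+u\cdot\tilde x$ is invariant and non-degenerate. We have $A=(\Omega,ve_1)$ with $\Omega=(\theta,-q_2,q_1)$, and
\begin{equation}\label{eq:dH}
 dH_q(f_1+\mi f_2)=\int_0^{2\pi}\cF\,(f_1e_3-f_2e_2,\,0)\,\cF^{-1}\,dt.
\end{equation}
Suppose that $Y_0\neq0$ annihilates the image of the trigonometric polynomials. Then $Y=\cF^{-1}Y_0\cF=(x,u)$ satisfies $u=u_1e_1$, and $Y'=[Y,A]$ reads
\[
 x'=x\times\Omega,\qquad u_1'e_1=(vx-u_1\Omega)\times e_1.
\]
The two sides of the second equation are orthogonal, so both vanish. Thus $u_1$ is constant and $vx=u_1\Omega+ce_1$ for a real function $c$. The first equation now gives $c'=0$ and $u_1q'=\mi cq$. Since $Y\neq0$, we have $(u_1,c)\neq(0,0)$. So $\gamma$ is a helix.

For $d=2$, $\mathfrak g$ is the subalgebra $\{x\parallel e_3,\ u\perp e_3\}$. The pairing identifies its dual with the $G$-invariant complement $\{x\perp e_3,\ u\parallel e_3\}$. If $Y_0\neq0$ lies in this complement and annihilates the image, then $u=0$, and the same computation gives $q=0$.
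\end{proof}

Assume that $\gamma$ is not a helix. Choose a real vector space $W\subset X$ of trigonometric polynomials which $dH_q$ maps isomorphically onto $\mathfrak g$. Near $q$ put
\[
 h(f)=(dH_q|_W)^{-1}\log H(f),\qquad \Pi=dh_q.
\]
Then $\Pi$ is a real linear projection of $X$ onto $W$. By \eqref{eq:dH} it is given by integration against finitely many continuous periodic functions. Their Fej\'er means converge uniformly, so
\begin{equation}\label{eq:Pi}
 \|\Pi(1-\mathsf F_L)\|_{X\to X}\to0\qquad(L\to\infty).
\end{equation}

\begin{Proposition}\label{P:closing}
Let $0<\varepsilon<1$. For small $\rho$ and large $N$, and for every $y\in X$ close enough to $\Phi(q)$, there is $f\in U$ with
\[
 H(f)=\one,\qquad\Phi(f)\in y+W,\qquad\|f-q\|\leq(1-\varepsilon)^{-1}\|(1-\Pi)(y-\Phi(q))\|.
\]
The same holds with the identity map in place of $\Phi$.
\end{Proposition}

\begin{proof}
Put $\Psi(f)=(1-\Pi)(\Phi(f)-\Phi(q))+h(f)$. Then $\Psi(q)=0$, and
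\[
 \Psi(f)-(f-q)=(1-\Pi)(R(f)-R(q))+\big(h(f)-\Pi(f-q)\big).
\]
For small $\rho$ the right-hand side has Lipschitz constant at most $\varepsilon$ on $U$. By the contraction principle, $\Psi(f)=(1-\Pi)(y-\Phi(q))$ has a solution in $U$ with the stated bound. Applying $\Pi$ to this equation gives $h(f)=0$, and applying $1-\Pi$ gives $\Phi(f)-y\in W$. The proof for $R=0$ is the same.
\end{proof}

\begin{Corollary}\label{C:realise}
Every $f_0\in X$ differs by a trigonometric polynomial from a potential of a closed curve in $\bbE$.
\end{Corollary}

\begin{proof}
Let $q$ be a potential of a smooth closed curve that is not a helix. Apply the last sentence of Proposition~\ref{P:closing} to $y=\mathsf F_Lq+(1-\mathsf F_L)f_0$ with large $L$.
\end{proof}

\section{The rate of approximation}\label{S:rate}

Let $\gamma\in W^{m+2,p}$ be any closed curve in $\bbE$, with data $(q,v,\theta)$. We consider three errors:
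\begin{itemize}
\item $d_g$ is the $W^{m+2,p}$-distance from $\gamma$ to the closed finite gap curves of genus at most $g$;
\item $d_g^0$ is the distance to those among them with the length and total torsion of $\gamma$;
\item $e_g$ is the infimum of $\|f-q\|$ over the finite gap $f\in X$ with $g(f)\leq g$ and $H(f)=\one$.
\end{itemize}
Put $\kappa_p=2^{|1-2/p|}$, and let $z=\Phi(q)$ for one admissible choice of $\rho$ and $N$.

\begin{Theorem}\label{T:formula}
For every $\varepsilon>0$ there are $n_0$ and $C$ such that for all large $g$
\begin{gather*}
 (1-\varepsilon)\,\sigma_{g+n_0}(z)\leq e_g\leq(\kappa_p+\varepsilon)\,\sigma_{g-n_0}(z),\\
 C^{-1}\sigma_{g+n_0}(z)\leq d_g\leq d_g^0\leq Ce_g.
\end{gather*}
In particular, among the closed curves of given length and total torsion, the finite gap curves are dense in $W^{m+2,p}$, in $C^{m+2}$ and in $C^\infty$.
\end{Theorem}

\begin{proof}
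For a helix, $z$ is a trigonometric polynomial, and all terms vanish for large $g$. So assume that $\gamma$ is not a helix. Adding a trigonometric polynomial to $z$ only affects $n_0$. We may therefore decrease $\rho$ and increase $N$ depending on $\varepsilon$.

Let $f\in X$ have genus at most $g$. If $f\in U$, then Propositions~\ref{P:count} and~\ref{P:Phi}(ii) give
\[
 \sigma_{g+4N}(z)\leq\|\Phi(f)-\Phi(q)\|\leq(1+\varepsilon)\|f-q\|.
\]
If $f\notin U$, then $\|f-q\|>\rho\geq\sigma_{g+4N}(z)$ for large $g$. This proves the lower bound for $e_g$. Together with Lemma~\ref{L:frames}(ii) it proves the lower bound for $d_g$.

For the upper bound, fix $L$ with $W\subset\cT_L$ and $\|\Pi(1-\mathsf F_L)\|\leq\varepsilon$, using \eqref{eq:Pi}. The operator $1-\mathsf F_L$ has norm at most $1$ on $L^2$ and at most $2$ on $L^1$ and $L^\infty$. By the Riesz--Thorin theorem its norm on $X$ is at most $\kappa_p$. Let $\#P\leq n$ with $\|z-P\|$ small, and put $y=P+\mathsf F_L(z-P)$. Then $y-z=-(1-\mathsf F_L)(z-P)$, and Proposition~\ref{P:closing} gives $f\in U$ with
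\[
 H(f)=\one,\qquad\Phi(f)\in P+\cT_L,\qquad\|f-q\|\leq\frac{\kappa_p+\varepsilon}{1-\varepsilon}\,\|z-P\|.
\]
By Proposition~\ref{P:count}, $g(f)\leq n+2L+1+4N$. Taking the infimum over $P$ for large $n$, and renaming $\varepsilon$, we obtain the upper bound. In particular $e_g\to0$, and $d_g^0\leq Ce_g$ follows from Lemma~\ref{L:frames}(i).
\end{proof}

\begin{Theorem}\label{T:rate}
For every $a>0$ the following statements are equivalent:
\[
 d_g=O(g^{-a}),\qquad d_g^0=O(g^{-a}),\qquad e_g=O(g^{-a}),\qquad\sigma_n(q)=O(n^{-a}).
\]
For $p>1$ they hold if and only if the $W^{m+2,p}$-distance from $\gamma$ to the $\R^{d+1}$-valued trigonometric polynomials with at most $n$ terms is $O(n^{-a})$. If they hold, then
\[
 \limsup_{n\to\infty}n^a\sigma_n(q)\leq\limsup_{g\to\infty}g^ae_g\leq\kappa_p\limsup_{n\to\infty}n^a\sigma_n(q),
\]
and for $p=2$ we have $e_g=\sigma_g(q)+o(g^{-a})$.
\end{Theorem}

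\begin{proof}
By Theorem~\ref{T:formula}, each of the first three statements means that $z$ has rate $a$. By Corollary~\ref{C:samerate} this is equivalent to the fourth. The condition on $\gamma$ means that $\gamma''$ has rate $a$, so Lemma~\ref{L:curve} gives the assertion for $p>1$.

Assume that $q$ has rate $a$. By Proposition~\ref{P:gain}, $\sigma_n(z-q)=o(n^{-a})$. Hence for fixed $0<\eta<\frac12$ and fixed $n_0$
\[
 \sigma_{\lceil(1+\eta)g\rceil}(q)-o(g^{-a})\leq\sigma_{g+n_0}(z)\leq\sigma_{g-n_0}(z)\leq\sigma_{\lfloor(1-\eta)g\rfloor}(q)+o(g^{-a}).
\]
We insert this into Theorem~\ref{T:formula}, let $g\to\infty$, and then let $\varepsilon,\eta\to0$. This gives the bounds for the upper limits.

For $p=2$, let $(x_j)_{j\geq1}$ be the decreasing rearrangement of the numbers $\|\widehat q(k)e^{\mi kt}\|$. Then $\sigma_n(q)^2=\sum_{j>n}x_j^2$; in the real case it lies between this sum and the sum over $j\geq n$. Hence $x_j^2=O(j^{-2a-1})$, and $|\sigma_n(q)-\sigma_g(q)|\leq C\sqrt\eta\,g^{-a}$ for $|n-g|\leq\eta g+1$ and large $g$. Since $\kappa_2=1$, the last assertion follows in the same way.
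\end{proof}

For example, let $m=0$ and $p=2$, and let $q$ be piecewise smooth with a single jump, of size $\Delta$. Then $|\widehat q(k)|\sim|\Delta|/(2\pi|k|)$, and the theorem gives $e_g\sim|\Delta|/(\pi\sqrt g)$.

\begin{Corollary}\label{C:sobolev}
Let $1\leq u\leq\infty$, let $s>\max\{\frac1u,\frac12\}$ be an integer, and put
\[
 a=s-\Big(\frac1u-\max\Big\{\frac1p,\frac12\Big\}\Big)_+.
\]
Every closed curve in $W^{m+2+s,u}$ satisfies $d_g^0=O(g^{-a})$. For every $b>a$ there is such a curve in $\bbE$ for which $d_g$ is not $O(g^{-b})$.
\end{Corollary}

\begin{proof}
DeVore and Temlyakov \cite{DT} proved that, for these parameters, the supremum of the $n$-term trigonometric error in $L^p$ over the unit ball of the Besov space $B^s_{u,\tau}(\bbT)$ has the exact order $n^{-a}$, for every $\tau$. The same is then true of $W^{s,u}$, which lies between $B^s_{u,1}$ and $B^s_{u,\infty}$. Applied to $q^{(m)}$, this shows that $q$ has rate $a$, and Theorem~\ref{T:rate} gives the first claim.

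If all $f\in W^{m+s,u}$ had rate $b$, then Baire's theorem and \eqref{eq:subadd} would bound $|f|_b$ on the unit ball. This contradicts the exact order. So some $f_0\in W^{m+s,u}$, which we may take to be real, does not have rate $b$. Now use Corollary~\ref{C:realise} and Theorem~\ref{T:rate}.
\end{proof}

\begin{Corollary}\label{C:analytic}
If a closed curve extends holomorphically to the strip $|\IM t|<\beta$, then $\limsup(d_g^0)^{1/g}\leq e^{-\beta/2}$. For every $\beta>0$ there is such a curve in $\bbE$ with $\lim d_g^{1/g}=e^{-\beta/2}$.
\end{Corollary}

\begin{proof}
By the linear equations \eqref{eq:frame} and \eqref{eq:Z}, $\gamma$ extends to the strip if and only if $q$ does. Suppose that $|\widehat q(k)|\leq Ce^{-b|k|}\langle k\rangle^{-2}$ with $b>0$. In \eqref{eq:fourier} we have, for every $j$,
\[
 |k|\leq3\langle k_j\rangle\max\{1,|h_{j-1}|\}\max\{1,|h_j|\}.
\]
Multiplying these inequalities gives $\prod|h_j|^{-1}\leq(3/|k|)^{\ell/2}\prod\langle k_j\rangle^{1/2}$ for $k\ne0$. We apply \eqref{eq:fourier} to the Fej\'er means of $q$ and pass to the limit. Since $|k|\leq\sum|k_j|$, we obtain
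\[
 e^{b|k|}\big|\widehat{\Lambda_\nu[q]}(k)\big|\leq\Big(\frac{C}{\sqrt{|k|}}\Big)^{\ell}\sum_{k_1-k_2+\dots+k_\ell=k}\ \prod_j\langle k_j\rangle^{-3/2}\leq\Big(\frac{C'}{\sqrt{|k|}}\Big)^\ell\langle k\rangle^{-3/2}.
\]
Summing \eqref{eq:R} over $\nu$ and $\ell\geq3$ gives $\widehat z(k)=\widehat q(k)+O(e^{-b|k|}|k|^{-3})$.

For the first claim we may take any $b<\beta$. Keeping the frequencies $|k|<n/2$ of $z$ shows that $\limsup\sigma_n(z)^{1/n}\leq e^{-b/2}$, and Theorem~\ref{T:formula} applies.

For the second claim, Corollary~\ref{C:realise} provides a closed curve with $\widehat q(k)=e^{-\beta|k|}k^{-2}$ for large $|k|$. Then $\widehat z(k)\sim\widehat q(k)$. As $\sigma_n(z)$ is at least the $(n+1)$-th largest of the numbers $|\widehat z(k)|$, the claim follows from Theorem~\ref{T:formula}.
\end{proof}

\begin{Remark}
The constants in these results depend on the curve. For $p\neq2$, Theorem~\ref{T:rate} determines the asymptotic constant only up to the factor $\kappa_p\leq2$. For $p=1$ we have proved the criterion in terms of $q$ only. We do not determine the optimal rates in norms that do not control the curvature, such as $C^0$ or $C^1$. There the potential of a nearby curve need not lie in the domain of $\Phi$, so our lower bounds do not apply.
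\end{Remark}

\end{document}
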